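\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sa}{\mathcal{S}_a}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Ba}{\mathbb{B}}

\title[MFG model with mixed interactions]{A finite-dimensional approach to existence and multiplicity for the mean-field games model with mixed interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the existence and multiplicity theorems of Li, Liu, Wei and Wu for stationary mean-field games with mixed interactions. The energy and the Pohozaev constraint depend on three norms only, so we minimize over the closure in $\R^3$ of the set of their possible values. A single compactness result shows that the minimum points come from solutions. The argument treats at once the ground state and the mountain-pass solution, the Sobolev subcritical and critical cases, and parameters below, at and beyond the first extremal value. It also shows that the solutions minimize among nonradial functions, and that in the critical case both solutions persist beyond the first extremal value for every mass-subcritical exponent.
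\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Mean-field games (MFG) were introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}. We study the stationary model with mixed interactions
\begin{equation}\label{MFG}
\begin{cases}
-\Delta v+C_H|\nabla v|^{p'}+\lambda=-\mu m^{\frac{q_1}{p}-1}-m^{\frac{q_2}{p}-1}&\text{in }\R^N,\\
\Delta m+p'C_H\operatorname{div}\left(m|\nabla v|^{p'-2}\nabla v\right)=0&\text{in }\R^N,\\
\int_{\R^N}m\,dx=M,
\end{cases}
\end{equation}
where $C_H,\mu,M>0$, $p'=\frac{p}{p-1}$, and $\lambda\in\R$ is one of the unknowns. Throughout the paper,
\begin{equation}\label{exp}
N\geq2,\qquad 1<p<N,\qquad p<q_1<p+\frac{p^2}{N}<q_2\leq p^*=\frac{Np}{N-p}.
\end{equation}
For radial solutions, the generalized Hopf--Cole transformation \cite{C} reduces \eqref{MFG} to
\begin{equation}\label{eq}
\begin{cases}
-\Delta_pu=\lambda u^{p-1}+\mu u^{q_1-1}+u^{q_2-1},\quad u>0\quad\text{in }\R^N,\\
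u\in\Sa:=\{u\in W^{1,p}(\R^N)\mid\|u\|_p=a\}.
\end{cases}
\end{equation}
Namely, let $u$ be a radial solution of \eqref{eq}, $\varrho=((p-1)/C_H)^{p-1}$ and $w(x)=u(\varrho^{-1/p}x)$. Then $m=w^p$ and $\nabla v=-\varrho w^{1-p}|\nabla w|^{p-2}\nabla w$ give a radial solution of \eqref{MFG} with $M=\varrho^{N/p}a^p$. We therefore state all results for \eqref{eq}.

Let $\gamma_q=\frac Np-\frac Nq$ and
\[
\alpha=q_1\gamma_{q_1},\qquad\beta=q_2\gamma_{q_2},\qquad\theta=\frac{p-\alpha}{\beta-p},
\]
so that $0<\alpha<p<\beta$ and $\gamma_{q_1}<\gamma_{q_2}\leq1$. We write
\[
T(u)=(A,B,C):=\left(\|\nabla u\|_p^p,\ \gamma_{q_1}\|u\|_{q_1}^{q_1},\ \gamma_{q_2}\|u\|_{q_2}^{q_2}\right).
\]
The energy and the Pohozaev manifold of \eqref{eq} are
\[
\Psi_\mu(u)=\frac Ap-\frac{\mu B}{\alpha}-\frac C\beta,\qquad\Po_{a,\mu}=\{u\in\Sa\mid A=\mu B+C\}.
\]
Let $(u)_s(x)=s^{N/p}u(sx)$. According as the second derivative at $s=1$ of the fibering map $s\mapsto\Psi_\mu((u)_s)$ of \cite{J} is positive, zero or negative, $\Po_{a,\mu}$ splits into
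\begin{equation}\label{split}
\Po^+_{a,\mu}:\ C<\theta\mu B,\qquad\Po^0_{a,\mu}:\ C=\theta\mu B,\qquad\Po^-_{a,\mu}:\ C>\theta\mu B.
\end{equation}
The infima of $\Psi_\mu$ on these sets are denoted by $m^+(a,\mu)$, $m^0(a,\mu)$ and $m^-(a,\mu)$, with $\inf\emptyset=+\infty$. The subscript $rad$ restricts an infimum to radial functions. A solution is called a ground-state solution if its energy is $\inf_{\Po_{a,\mu}}\Psi_\mu$, and a mountain-pass solution if its energy is $m^-(a,\mu)$.

For $p=2$ and small $\mu$, these solutions were found by Soave \cite{S1,S2}, except for the mountain-pass solution with $q_2=2^*$, which is due to Jeanjean and Le \cite{JL} and to Wei and Wu \cite{WW}. For $p\neq2$ see \cite{DW,ZZ}. For $p=2$, Liu and Wu \cite{LW} reached the first extremal value
\begin{equation}\label{R}
\mu_a^*=\inf_{u\in\Sa}R(T(u)),\qquad R(A,B,C):=\frac{\theta^\theta}{(1+\theta)^{1+\theta}}\,\frac{A^{1+\theta}}{BC^\theta},
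\end{equation}
beyond which $\Po^0_{a,\mu}\neq\emptyset$. Li, Liu, Wei and Wu \cite{LLWW} treated all $1<p<N$ and went past $\mu_a^*$. They introduced
\begin{equation}\label{hat}
\hat\mu^{**}_{a,\pm}=\sup\left\{\mu\geq\mu_a^*\mid m^\pm_{rad}(b,\mu)<m^0_{rad}(b,\mu)\text{ for all }0<b\leq a\right\},
\end{equation}
which we denote by $\hat\mu^{**}_{a,\pm}(q_2)$ when $q_2$ varies, and two second extremal values $\mu^{**}_{a,\pm}$. The value $\mu^{**}_{a,+}$ is the minimum of $\hat\mu^{**}_{a,+}$ and two auxiliary thresholds. For $q_2<p^*$, $\mu^{**}_{a,-}$ is the minimum of $\hat\mu^{**}_{a,-}$ and two auxiliary thresholds. For $q_2=p^*$, it is the minimum of one more threshold and the upper limit of the subcritical values $\mu^{**}_{a,-}$ as $q_2\uparrow p^*$. We shall not need the auxiliary thresholds, but only the resulting inequalities
\begin{equation}\label{compare}
\mu^{**}_{a,+}\leq\hat\mu^{**}_{a,+},\qquad
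\mu^{**}_{a,-}\leq\begin{cases}\hat\mu^{**}_{a,-},&q_2<p^*,\\ \limsup_{q\uparrow p^*}\hat\mu^{**}_{a,-}(q),&q_2=p^*.\end{cases}
\end{equation}
Their subcritical and critical existence theorems can be stated together.

\begin{theorem}[{\cite[Theorems 1.5 and 1.7]{LLWW}}]\label{thmLLWW}
Assume \eqref{exp} and let $a>0$.
\begin{enumerate}
\item If $0<\mu\leq\mu_a^*$, then \eqref{eq} has a radial ground-state solution $u_{a,\mu,+}$ and a radial mountain-pass solution $u_{a,\mu,-}$, which minimize $\Psi_\mu$ on $\Po^+_{a,\mu}$ and $\Po^-_{a,\mu}$, respectively.
\item If $\mu_a^*<\mu<\mu^{**}_{a,+}$, then \eqref{eq} has a ground-state solution in the radial class, which minimizes $\Psi_\mu$ among the radial functions in $\Po^+_{a,\mu}$.
\item If $\mu_a^*<\mu<\mu^{**}_{a,-}$, then \eqref{eq} has a solution which minimizes $\Psi_\mu$ among the radial functions in $\Po^-_{a,\mu}$. For $q_2=p^*$ it is assumed here that $q_1>q_1^*$, for a suitable $q_1^*\in(p,p+\frac{p^2}N)$ independent of $a$.
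\end{enumerate}
In all cases the Lagrange multipliers are negative.
\end{theorem}

Our purpose is to prove Theorem~\ref{thmLLWW} by a simpler method, using no result of \cite{LLWW}. The separate statement on Morse indices in \cite{LLWW} is not discussed here.

\subsection{Main results}
The whole existence theory is contained in the following theorem.

\begin{theorem}\label{thmA}
Assume \eqref{exp} and let $a>0$. For either sign, $\hat\mu^{**}_{a,\pm}>\mu_a^*$, and for every $0<\mu<\hat\mu^{**}_{a,\pm}$ the problem \eqref{eq} has a radial, radially nonincreasing solution $u_{a,\mu,\pm}\in\Po^\pm_{a,\mu}$ with $\lambda_{a,\mu,\pm}<0$ and
\[
\Psi_\mu(u_{a,\mu,\pm})=m^\pm(a,\mu)=m^\pm_{rad}(a,\mu).
\]
Moreover, $\Psi_\mu(u_{a,\mu,+})=\inf_{\Po_{a,\mu}}\Psi_\mu$.
\end{theorem}

By \eqref{compare}, this gives Theorem~\ref{thmLLWW}, except that for $q_2=p^*$ the interval in (3) is defined through a subcritical limit. The next result shows that this interval is also contained in ours.

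\begin{theorem}\label{thmB}
There is $q_1^*\in(p,p+\frac{p^2}N)$, depending only on $N$ and $p$, such that for all $q_1\in(q_1^*,p+\frac{p^2}N)$ and $a>0$,
\[
\limsup_{q_2\uparrow p^*}\hat\mu^{**}_{a,-}(q_2)\leq\hat\mu^{**}_{a,-}(p^*).
\]
\end{theorem}

\begin{remark}
Theorems~\ref{thmA} and \ref{thmB} imply Theorem~\ref{thmLLWW} in full. In addition, the solutions minimize in the nonradial class also for $\mu>\mu_a^*$, and for $q_2=p^*$ there are two solutions on an interval beyond $\mu_a^*$ for every $q_1\in(p,p+\frac{p^2}N)$.
\end{remark}

\subsection{Further remarks}
The proof in \cite{LLWW}, the only one known to us, treats $\mu<\mu_a^*$, $\mu=\mu_a^*$ and $\mu>\mu_a^*$ in turn, with separate arguments for the two solutions. It uses Palais--Smale sequences, almost everywhere convergence of gradients, monotonicity of the levels in the mass, subcritical approximation of solutions, and an energy expansion which depends on the range of $p$. We replace these tools by two observations.

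The first is that the minimization takes place in the closed set $\K=\overline{T(\Sa)}\subset\R^3$, where minimum points exist for elementary reasons. Each point of $\K$ is the image of a function plus an explicit defect. Proposition~\ref{key} shows that the defect vanishes wherever a first-order minimality condition holds. No energy threshold enters, so the proposition applies to both branches and also to the quotient $R$.

The second is that a bubble $U$ should be glued to a function $u$ by taking $\max\{u,U\}$ rather than a sum. There are then no cross terms. At concentration scale $\epsilon$ one gains $\epsilon^{N/p-1}$ and loses $O(\epsilon^{N/p})$, for all $1<p<N$.

Several ingredients are borrowed. The description of $\K$ is a form of the concentration-compactness principle of Lions \cite{L2}. Placing a bubble on a solution goes back to Brezis and Nirenberg \cite{BN} and Tarantello \cite{T}, and we restore the mass by the dilation used in \cite{LLWW,WW}. The function $R$ is a nonlinear Rayleigh quotient in the sense of Il'yasov \cite{I}. As in \cite{LLWW}, a degenerate minimizer at $\mu_a^*$ is excluded because it would solve two incompatible equations. For earlier continuation past an extremal value, on Nehari manifolds, see \cite{IS,SM}. The proof of Theorem~\ref{thmB}, but not that of Theorem~\ref{thmA}, uses a constrained problem of Berestycki--Lions type \cite{BeL} and the uniqueness theorem of Serrin and Tang \cite{ST}.

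\subsection{Organization of the paper and notations}
Section~\ref{s2} describes $\K$ and Section~\ref{s3} contains the compactness result. Theorems~\ref{thmA} and \ref{thmB} are proved in Sections~\ref{s4} and \ref{s5}. Appendix~\ref{appA} lists the classical results that we quote, and Appendix~\ref{appB} contains the gluing estimate.

We write $f\lesssim g$ if $f$ is at most a positive constant times $g$, and $f\approx g$ if $f\lesssim g\lesssim f$. The ball of radius $\rho$ centered at $0$ is $\Ba_\rho$. A function is \emph{symmetric decreasing} if it is nonnegative, radial and radially nonincreasing. Besides $(u)_s$ we use the dilation $u^{[t]}(x)=t^{-\frac{N-p}p}u(x/t)$, which satisfies
\begin{equation}\label{dil}
\|\nabla u^{[t]}\|_p=\|\nabla u\|_p,\qquad\|u^{[t]}\|_q=t^{1-\gamma_q}\|u\|_q\quad(p\leq q\leq p^*).
\end{equation}

\section{Preliminaries}\label{s2}

Let $\K$ be the closure of $T(\Sa)$ in $\R^3$. With $S$ the Sobolev constant, define the set of defects
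\[
\D=\begin{cases}\{(\ell,0,0)\mid\ell\geq0\},&q_2<p^*,\\
\{(\ell,0,c)\mid\ell\geq0,\ 0\leq c\leq(\ell/S)^{p^*/p}\},&q_2=p^*.\end{cases}
\]

\begin{lemma}\label{lemK}
$(a)$ Every $z\in\K$ can be written as $z=T(u)+d$, where $u\in W^{1,p}(\R^N)$ is symmetric decreasing, $\|u\|_p\leq a$ and $d\in\D$.

$(b)$ If $u\in W^{1,p}(\R^N)$, $\|u\|_p\leq a$ and $d\in\D$, then $T(u)+d=\lim T(u_n)$ for some radial $u_n\in\Sa$. In particular, $T(u)+d\in\K$.
\end{lemma}

\begin{proof}
$(a)$ Take a sequence in $\Sa$ whose images tend to $z=(A,B,C)$, and let $u_n$ be its symmetric decreasing rearrangement. By Lemma~\ref{A1}, $\limsup\|\nabla u_n\|_p^p\leq A$, and along a subsequence $u_n\to u$ weakly, almost everywhere and in $L^q$ for $p<q<p^*$. Then $\|u\|_p\leq a$ and $\ell:=A-\|\nabla u\|_p^p\geq0$. This settles the case $q_2<p^*$.

If $q_2=p^*$, the Brezis--Lieb lemma gives $C=\|u\|_{p^*}^{p^*}+c$ with $c=\lim\|u_n-u\|_{p^*}^{p^*}$. For $k>0$, the functions $\min\{u_n,k\}$ converge to $\min\{u,k\}$ weakly in $W^{1,p}$ and strongly in $L^{q_1}$, hence also in $L^{p^*}$. Applying the Sobolev inequality to $(u_n-k)_+$, we get
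\[
c^{1/p^*}\leq S^{-1/p}\left(A-\|\nabla\min\{u,k\}\|_p^p\right)^{1/p}+\|(u-k)_+\|_{p^*}.
\]
Letting $k\to\infty$ gives $c\leq(\ell/S)^{p^*/p}$.

$(b)$ We may assume that $u$ is radial, since the gradient energy lost in rearranging can be added to $d$. Let $\mathcal C$ be the space of radial functions in $C_0^\infty(\R^N\setminus\{0\})$. As $p<N$, it is dense in the radial subspaces of $W^{1,p}$ and $D^{1,p}$. So we may assume that $u\in\mathcal C$ and $\|u\|_p<a$. For $\phi,\psi\in\mathcal C\setminus\{0\}$ put
\[
u_n=u+\phi^{[1/n]}+t_n(\psi)_{1/n}.
\]
For large $n$ the three supports are disjoint, and $u_n\in\Sa$ for a suitable bounded sequence $t_n$. Then $T(u_n)-T(u)$ tends to $(\|\nabla\phi\|_p^p,0,0)$ if $q_2<p^*$, and to $(\|\nabla\phi\|_p^p,0,\|\phi\|_{p^*}^{p^*})$ if $q_2=p^*$. These vectors are dense in $\D$, because $\phi$ may be multiplied by constants and, by connectedness, $\|\phi\|_{p^*}^p/\|\nabla\phi\|_p^p$ takes every value in $(0,1/S)$.
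\end{proof}

We next transfer the fibering maps to $\K$. For $z=(A,B,C)$ and $s>0$ let
\[
z_s=(s^pA,s^\alpha B,s^\beta C),\qquad E_\mu(z)=\frac Ap-\frac{\mu B}\alpha-\frac C\beta.
\]
The form $E_\mu$ is linear and $\Psi_\mu=E_\mu\circ T$. Since $T((u)_s)=T(u)_s$, the set $\K$ is invariant under $z\mapsto z_s$. The Gagliardo--Nirenberg and Sobolev inequalities give
\begin{equation}\label{GN}
B\lesssim A^{\alpha/p},\qquad C\lesssim A^{\beta/p}\qquad\text{on }\K,
\end{equation}
and in particular $\mu_a^*>0$. Let $\Pi_\mu=\{z\in\K\setminus\{0\}\mid A=\mu B+C\}$, and divide it into $\Pi_\mu^+$, $\Pi_\mu^0$, $\Pi_\mu^-$ as in \eqref{split}. By Lemma~\ref{lemK}$(a)$, $C=0$ forces $B=0$, so $C>0$ on $\Pi_\mu$. Points of $\Pi_\mu$ with $B=0$ belong to $\Pi_\mu^-$ and have $E_\mu>0$. We set $R=+\infty$ when $B=0$. Finally,
\begin{equation}\label{fiber}
\frac{d}{ds}E_\mu(z_s)=s^{p-1}\left(A-h_z(s)\right),\qquad h_z(s):=\mu Bs^{\alpha-p}+Cs^{\beta-p}.
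\end{equation}
Thus, for $z\in\K\setminus\{0\}$, we have $z_s\in\Pi_\mu$ if and only if $h_z(s)=A$. The cases $\Pi_\mu^+$, $\Pi_\mu^0$, $\Pi_\mu^-$ correspond to $h_z'(s)<0$, $=0$, $>0$.

\begin{lemma}\label{lemF}
Let $z\in\K$ with $B,C>0$. If $R(z)>\mu$, then $h_z=A$ has exactly two roots $s^+<s^-$, with $z_{s^\pm}\in\Pi^\pm_\mu$ and $E_\mu(z_{s^+})<\min\{0,E_\mu(z_{s^-})\}$. If $R(z)=\mu$, it has exactly one root $s$, with $z_s\in\Pi^0_\mu$ and $E_\mu(z_s)<0$. If $R(z)<\mu$, it has no root.
\end{lemma}

\begin{proof}
The function $h_z$ decreases strictly from $+\infty$ to its minimum and then increases strictly to $+\infty$. A computation gives $R(z)=\mu(A/\min h_z)^{1+\theta}$. The claims follow from \eqref{fiber}.
\end{proof}

\begin{lemma}\label{lemM}
For every $\mu>0$, $E_\mu$ attains its infimum on $\Pi_\mu^\pm\cup\Pi_\mu^0$. Moreover, $\Pi_\mu^0$ is compact, and $A\approx1$ on $\Pi^0_\mu$ locally uniformly in $\mu$.
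\end{lemma}

\begin{proof}
For $u\in\Sa$ and large $\ell$ we have $R(T(u)+(\ell,0,0))>\mu$, so $\Pi_\mu^\pm\neq\emptyset$. The sets $\Pi^0_\mu$ and $\Pi_\mu^\pm\cup\Pi_\mu^0$ are closed in $\R^3\setminus\{0\}$. On $\Pi_\mu$,
\[
E_\mu(z)=\Big(\frac1p-\frac1\beta\Big)A-\Big(\frac1\alpha-\frac1\beta\Big)\mu B,
\]
which is coercive by \eqref{GN}. Minimizing sequences stay away from $0$. For the sign $+$, this is because the infimum is negative. For the sign $-$, it is because $A\leq(1+\theta^{-1})C\lesssim A^{\beta/p}$ on $\Pi_\mu^-\cup\Pi_\mu^0$. On $\Pi^0_\mu$ we also have $A=(1+\theta)\mu B\lesssim\mu A^{\alpha/p}$, which gives the last claim.
\end{proof}

We denote these minima by $e^\pm(\mu)$ and the sets of minimum points by $\M^\pm_\mu$. Clearly
\begin{equation}\label{levels}
e^\pm(\mu)\leq m^\pm(a,\mu)\leq m^\pm_{rad}(a,\mu).
\end{equation}

\section{The compactness result}\label{s3}

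\begin{definition}
A linear form $L$ on $\R^3$ \emph{touches} $\K$ at $z\in\K$ if
\[
L(z'-z)\geq-o(|z'-z|)\qquad\text{as }z'\to z,\ z'\in\K.
\]
\end{definition}

In other words, $-L$ is a Fr\'echet normal to $\K$ at $z$. For example, if a differentiable function restricted to $\K$ has a local minimum at $z$, then its differential touches $\K$ at $z$.

In the critical case we need the following estimate, which is proved in Appendix~\ref{appB}.

\begin{lemma}\label{glue}
Let $q_2=p^*$, let $u\in\Sa$ be positive, continuous and symmetric decreasing, and let $(A,B,C)=T(u)+(\ell,0,(\ell/S)^{p^*/p})$ with $\ell>0$. Then there are points $(A_\epsilon,B_\epsilon,C_\epsilon)\in\K$ which tend to $(A,B,C)$ as $\epsilon\to0$ and satisfy
\[
A-A_\epsilon\gtrsim\epsilon^{\frac Np-1},\qquad(B-B_\epsilon)_++(C-C_\epsilon)_+\lesssim\epsilon^{\frac Np}.
\]
\end{lemma}

\begin{proposition}\label{key}
Let $\nu_1,\nu_2>0$ and suppose that $L(A,B,C)=\frac Ap-\frac{\nu_1B}\alpha-\frac{\nu_2C}\beta$ touches $\K$ at $z$. Let $z=T(u)+d$ be any representation as in Lemma~\ref{lemK}$(a)$. Then $d=0$, $u\in\Sa$, and $u$ is a positive $C^1$ weak solution of
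\begin{equation}\label{EL}
-\Delta_pu=\lambda u^{p-1}+\nu_1u^{q_1-1}+\nu_2u^{q_2-1}\quad\text{in }\R^N
\end{equation}
for some $\lambda<0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemK}$(b)$, we may vary $u$ and $d$ independently without leaving $\K$.

\emph{Step 1: $u\in\Sa$.} If $u=0$, take $v\in\Sa$ and $z'=z+T(v)_s\in\K$. Since $\alpha<p<\beta$, we have $-L(z'-z)\approx s^\alpha\approx|z'-z|$ as $s\to0$, which is impossible. If $0<\|u\|_p<a$, then $T(u^{[t]})+d\in\K$ for $t$ near $1$, so the derivative of $L$ along this curve must vanish at $t=1$. By \eqref{dil} this derivative is negative. Hence $\|u\|_p=a$.

\emph{Step 2: the equation.} Since $T(v)+d\in\K$ for all $v\in\Sa$ and $T$ is of class $C^1$, the function $u$ is a critical point of $L\circ T$ on $\Sa$. This gives \eqref{EL} for some $\lambda\in\R$. By Lemma~\ref{A2}, $u$ is $C^1$ and positive. Differentiating $L$ along the curve $T(u)_s+d$ at $s=1$, we find
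\[
\|\nabla u\|_p^p=\nu_1\gamma_{q_1}\|u\|_{q_1}^{q_1}+\nu_2\gamma_{q_2}\|u\|_{q_2}^{q_2}.
\]
Testing \eqref{EL} with $u$ then gives
\[
\lambda a^p=\nu_1(\gamma_{q_1}-1)\|u\|_{q_1}^{q_1}+\nu_2(\gamma_{q_2}-1)\|u\|_{q_2}^{q_2}<0.
\]

\emph{Step 3: $d=0$.} Suppose that $d=(\ell,0,c)\neq0$, so that $\ell>0$. If $q_2<p^*$, or if $c<(\ell/S)^{p^*/p}$, then $z-(t,0,0)\in\K$ for small $t>0$, which is impossible. In the remaining case, let $z_\epsilon$ be the points given by Lemma~\ref{glue}. The negative parts of the last two coordinates of $z_\epsilon-z$ are $o(A-A_\epsilon)$. Therefore
\[
-L(z_\epsilon-z)\approx(A-A_\epsilon)+(B_\epsilon-B)_++(C_\epsilon-C)_+\approx|z_\epsilon-z|,
\]
which is again impossible.
\end{proof}

\section{The existence and multiplicity theory of (\ref{eq})}\label{s4}

Fix a sign. We begin with the first-order condition at a minimum point, which may be degenerate.

\begin{lemma}\label{first}
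Let $z\in\M^\pm_\mu$. Then
\[
E_\mu(z'-z)\geq-o(|z'-z|)\qquad\text{as }z'\to z\text{ with }z'\in\K\text{ and }R(z')\geq\mu.
\]
\end{lemma}

\begin{proof}
Write $z=(A,B,C)$ and $z'=(A',B',C')$. There is $s=s(z')\to1$ such that $z'_s\in\Pi^\pm_\mu\cup\Pi^0_\mu$. If $z\in\Pi^\pm_\mu$, this follows from the implicit function theorem. If $z\in\Pi^0_\mu$, then $s$ exists by Lemma~\ref{lemF}. It stays in a compact subset of $(0,\infty)$ because $B,C>0$, and it tends to $1$ because $1$ is the only root of $h_z=A$.

In both cases $h_z$ is monotone between $1$ and $s$. Since $h_z(1)=A$ and $h_{z'}(s)=A'$, formula \eqref{fiber} gives
\begin{align*}
|E_\mu(z_s)-E_\mu(z)|&\lesssim|s-1|\,|h_z(s)-A|\\
&=|s-1|\,|h_z(s)-h_{z'}(s)+A'-A|=o(|z'-z|).
\end{align*}
By minimality and linearity,
\[
E_\mu(z)\leq E_\mu(z'_s)=E_\mu(z_s)+E_\mu((z'-z)_s)=E_\mu(z)+E_\mu(z'-z)+o(|z'-z|).\qedhere
\]
\end{proof}

Let $Z^\pm=\{\mu>0\mid\M_\mu^\pm\cap\Pi^0_\mu\neq\emptyset\}$ be the set of parameters for which some minimum point is degenerate.

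\begin{proposition}\label{good}
If $\mu\notin Z^\pm$, then \eqref{eq} has a solution $u_{a,\mu,\pm}$ with all the properties stated in Theorem~\ref{thmA}. Moreover, $m^\pm_{rad}(a,\mu)<m^0_{rad}(a,\mu)$.
\end{proposition}

\begin{proof}
Take $z\in\M^\pm_\mu$. Then $z\in\Pi^\pm_\mu$, so $R>\mu$ near $z$, and $E_\mu$ touches $\K$ at $z$ by Lemma~\ref{first}. By Proposition~\ref{key}, $z=T(u)$ for a symmetric decreasing solution $u$ of \eqref{eq} with $\lambda<0$. Since $u\in\Po^\pm_{a,\mu}$ and $\Psi_\mu(u)=e^\pm(\mu)$, equality holds throughout \eqref{levels}. For the sign $+$, $u$ is a ground state, because $E_\mu\geq e^+(\mu)$ on all of $\Pi_\mu$ by Lemma~\ref{lemF}. Finally, $E_\mu>e^\pm(\mu)$ on the compact, possibly empty, set $\Pi^0_\mu$. Hence $m^0_{rad}(a,\mu)>e^\pm(\mu)$.
\end{proof}

\begin{proposition}\label{bad}
If $\mu\in Z^\pm$, then $\mu>\mu_a^*$ and $m^0_{rad}(a,\mu)\leq m^\pm_{rad}(a,\mu)$.
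\end{proposition}

\begin{proof}
Take $z\in\M^\pm_\mu\cap\Pi^0_\mu$, so that $R(z)=\mu$. We claim that $z$ is not a local minimum point of $R$ on $\K$. Suppose that it is. Then $E_\mu$ touches $\K$ at $z$ by Lemma~\ref{first}. So does the differential of $\log R$, which at a point of $\Pi^0_\mu$ equals
\[
(1+\theta)\frac{dA}A-\frac{dB}B-\theta\frac{dC}C=\frac{dA-\mu\,dB-dC}{\mu B}.
\]
We apply Proposition~\ref{key} to both forms, with the same representation of $z$. The resulting function $u$ solves \eqref{EL} with $(\nu_1,\nu_2)=(\mu,1)$ and also with $(\nu_1,\nu_2)=(\mu\alpha/p,\beta/p)$. Subtracting, we see that
\[
\mu(p-\alpha)u^{q_1-p}-(\beta-p)u^{q_2-p}
\]
is constant. This is absurd, since the values of $u$ fill an interval. The claim follows.

By the claim and Lemma~\ref{lemK}, there are radial $v_n\in\Sa$ with $T(v_n)\to z$ and $R(T(v_n))<\mu$. In particular $\mu>\mu_a^*$. Choose radial $\phi_n\in W^{1,p}(\R^N)$ with $\phi_n\to0$ in $L^p\cap L^{p^*}$ and $\|\nabla\phi_n\|_p\to\infty$, and put
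\[
w_{n,t}=\frac{a(v_n+t\phi_n)}{\|v_n+t\phi_n\|_p},\qquad0\leq t\leq1.
\]
The last two coordinates of $T(w_{n,t})$ tend to those of $z$ uniformly in $t$, and $R(T(w_{n,1}))\to\infty$. So for large $n$ there is $t_n$ with $R(T(w_{n,t_n}))=\mu=R(z)$. By \eqref{R}, the first coordinate of $T(w_{n,t_n})$ then tends to that of $z$ as well. By Lemma~\ref{lemF} there are $s_n\to1$ with $(w_{n,t_n})_{s_n}\in\Po^0_{a,\mu}$. Hence $m^0_{rad}(a,\mu)\leq E_\mu(z)=e^\pm(\mu)$, and we conclude by \eqref{levels}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We first show that $Z^\pm$ is closed in $(0,\infty)$. Suppose that $\mu_n\in Z^\pm$ and $\mu_n\to\mu\in(0,\infty)\setminus Z^\pm$. Take $z_n\in\M^\pm_{\mu_n}\cap\Pi^0_{\mu_n}$. By Lemma~\ref{lemM}, a subsequence tends to some $z\in\Pi^0_\mu$. Take also $\bar z\in\M^\pm_\mu\subset\Pi^\pm_\mu$. The implicit function theorem gives $s_n\to1$ with $\bar z_{s_n}\in\Pi^\pm_{\mu_n}$. Therefore
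\[
E_\mu(z)=\lim E_{\mu_n}(z_n)\leq\lim E_{\mu_n}(\bar z_{s_n})=e^\pm(\mu),
\]
so $\mu\in Z^\pm$, a contradiction. Thus $Z^\pm$ is closed, and $\inf Z^\pm>\mu_a^*$ by Proposition~\ref{bad}.

Next, for $k\geq1$ the map $u\mapsto k^{\frac p{q_2-p}}u(k\,\cdot)$ sends $\Po^{\pm}_{a,\mu'}$ and $\Po^0_{a,\mu'}$ onto $\Po^{\pm}_{b,\mu}$ and $\Po^0_{b,\mu}$, where
\[
b=k^{\frac p{q_2-p}-\frac Np}a,\qquad\mu'=k^{-\frac{p(q_2-q_1)}{q_2-p}}\mu.
\]
It multiplies all the corresponding energies by $k^{\frac{pq_2}{q_2-p}-N}$. As $k$ runs over $[1,\infty)$, $b$ runs over $(0,a]$ and $\mu'$ over $(0,\mu]$. So the condition in \eqref{hat} says that $m^\pm_{rad}(a,\mu')<m^0_{rad}(a,\mu')$ for all $0<\mu'\leq\mu$. By Propositions~\ref{good} and \ref{bad}, this means that $(0,\mu]\cap Z^\pm=\emptyset$. Consequently
\begin{equation}\label{Z}
\hat\mu^{**}_{a,\pm}=\inf Z^\pm>\mu_a^*,
\end{equation}
and Proposition~\ref{good} completes the proof.
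\end{proof}

\section{The second extremal value in the Sobolev critical case}\label{s5}

It remains to compare the thresholds. For $u\in W^{1,p}(\R^N)\setminus\{0\}$ consider the Gagliardo--Nirenberg quotients
\[
X=\frac{\|u\|_{q_1}^{q_1}}{\|\nabla u\|_p^\alpha\|u\|_p^{q_1-\alpha}},\qquad
Y=\frac{\|u\|_{q_2}^{q_2}}{\|\nabla u\|_p^\beta\|u\|_p^{q_2-\beta}}.
\]
Let $\Omega$ be the closure of the set of all such pairs $(X,Y)$. It is compact and independent of $a$. On $\Sa$ we have $(X,Y)=\pi(T(u))$, where
\[
\pi(A,B,C)=(c_1BA^{-\alpha/p},\ c_2CA^{-\beta/p})
\]
with constants $c_1,c_2>0$. The quotients are invariant under multiplication by constants and under dilations. Hence $\pi(z_s)=\pi(z)$, and $\pi$ maps each slice $\K\cap\{A=\mathrm{const}>0\}$ onto $\Omega$. Also $R=\kappa/(XY^\theta)$, where $\kappa>0$ depends continuously on $q_2$, so we may regard $R$ as a function on $\Omega$. Put
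\[
r_0=\frac{\alpha\theta}\beta\in(0,\theta).
\]

\begin{lemma}\label{upper}
Let $q_2\leq p^*$. If $\omega$ maximizes $XY^{r_0}$ on $\Omega$, then $\hat\mu^{**}_{a,-}\leq R(\omega)$.
\end{lemma}

\begin{proof}
Let $\mu=R(\omega)$ and take $z=(A,B,C)\in\Pi^0_\mu$ with $\pi(z)=\omega$. By \eqref{Z}, it suffices to show that $z\in\M^-_\mu$. Put $\nu=\frac{\alpha(1+\theta)}{p(1+r_0)}$. At points $z'=(A',B',C')$ with $C'=\theta\mu B'$ we have
\[
XY^{r_0}=\mathrm{const}\cdot\big(B'/(A')^{\nu}\big)^{1+r_0},\qquad pE_\mu(z')=A'-\frac{(1+\theta)\mu B'}\nu.
\]
In particular $pE_\mu(z)=A(1-1/\nu)$, and so $\nu<1$ by Lemma~\ref{lemF}.

Let $\bar z\in\Pi^-_\mu\cup\Pi^0_\mu$. We may assume that its second coordinate is positive, since otherwise $E_\mu(\bar z)>0$. Let $s\leq1$ be the minimum point of $h_{\bar z}$ and let $z'=\bar z_s$. Then $C'=\theta\mu B'$, and $E_\mu(\bar z)\geq E_\mu(z')$ by \eqref{fiber}. With $t=A'/A$, the maximality of $\omega$ gives $B'\leq t^\nu B$. Hence
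\[
pE_\mu(\bar z)\geq A\Big(t-\frac{t^\nu}\nu\Big)\geq A\Big(1-\frac1\nu\Big)=pE_\mu(z).\qedhere
\]
\end{proof}

\begin{lemma}\label{unique}
Let $q_2=p^*$ and $p+\frac{p^2}{2N}\leq q_1<p+\frac{p^2}N$. There is $r_1=r_1(N,p)>0$ such that, for $0<r\leq r_1$, the function $XY^r$ has exactly one maximum point on $\Omega$.
\end{lemma}

\begin{proof}
In this proof all implicit constants depend only on $N$ and $p$, and $0<\sigma\leq\sigma_0$ with $\sigma_0=\sigma_0(N,p)$ small. Let
\[
G(X)=\sup_{\xi>0}\left(X\xi^{q_1-\alpha}-\xi^p\right)=c(q_1)X^{p^*/\alpha},\qquad\Lambda=\max_\Omega\left(G(X)+\sigma Y\right),
\]
where $c(q_1)\approx1$. The H\"older and Sobolev inequalities give $X\leq Y^{\alpha/p^*}\lesssim1$ on $\Omega$, and a fixed test function gives $\Lambda\gtrsim1$. Hence $X\approx Y\approx1$ at every maximum point of $G(X)+\sigma Y$. We first show that there is only one such point.

Given a maximum point, take $z\in\K$ above it with $A=1$. At $z$, the differential of $-(G(X)+\sigma Y)\circ\pi$ touches $\K$, and it is a positive multiple of a form as in Proposition~\ref{key}. So $z=T(u)$ with $u$ positive, $C^1$ and symmetric decreasing. Now
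\[
\|v\|_{q_1}^{q_1}-\|v\|_p^p+\sigma\|v\|_{p^*}^{p^*}\leq\Lambda\|\nabla v\|_p^{p^*}\qquad\text{for all }v\in W^{1,p}(\R^N).
\]
Indeed, this follows from the definition of $\Lambda$ if $\|\nabla v\|_p=1$, and both sides are multiplied by $t^N$ under $v\mapsto v(\cdot/t)$. After replacing $u$ by a suitable $u^{[t]}$, equality holds for $v=u$. Thus
\begin{equation}\label{BL}
-p^*\Lambda\Delta_pu=f(u):=-pu^{p-1}+q_1u^{q_1-1}+\sigma p^*u^{p^*-1}.
\end{equation}

Let $k=u(0)$ and $\Theta=k^{q_1-p}+\sigma k^{p^*-p}$. Integrating \eqref{BL} over $\Ba_\rho$ gives $|u'(\rho)|^{p-1}\lesssim k^{p-1}\Theta\rho$. So $u\geq k/2$ on a ball of radius $\gtrsim\Theta^{-1/p}$. As $\|u\|_{p^*}\lesssim1$, we get $k^{p^*}\Theta^{-N/p}\lesssim1$, that is,
\[
k^{p^*-p}\lesssim k^{q_1-p}+\sigma k^{p^*-p}.
\]
For small $\sigma_0$ this yields $u\leq H$ for some $H=H(N,p)\geq1$.

Write $f(t)=t^{p-1}(F_1+F_2-p)$ with $F_1=q_1t^{q_1-p}$ and $F_2=\sigma p^*t^{p^*-p}$. The function $f$ has a single positive zero $b<1$, and for $t>b$,
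\[
t\Big(\frac{tf'}f\Big)'=\frac{(p^*-q_1)^2F_1F_2-p(q_1-p)^2F_1-p(p^*-p)^2F_2}{(F_1+F_2-p)^2}.
\]
After decreasing $\sigma_0$, this is negative on $(b,H]$. Redefine $f$ on $[H,\infty)$ as the multiple of a power which has the same value and derivative at $H$. Then Lemma~\ref{A3} applies to \eqref{BL}, so $u$ is unique. Hence the maximum point $(X_\sigma,Y_\sigma)$ is unique, and by compactness it is continuous in $\sigma\in(0,\sigma_0]$.

Finally, since $\log t\leq t-1$, every other point of $\Omega$ with $X,Y>0$ satisfies
\[
G(X_\sigma)\log\frac{G(X)}{G(X_\sigma)}+\sigma Y_\sigma\log\frac Y{Y_\sigma}\leq G(X)+\sigma Y-\Lambda<0.
\]
So $(X_\sigma,Y_\sigma)$ is the only maximum point of $XY^{r(\sigma)}$, where $r(\sigma)=\frac{\alpha\sigma Y_\sigma}{p^*G(X_\sigma)}$. As $r(\sigma)$ is continuous and $r(\sigma)\approx\sigma$, its range contains an interval $(0,r_1]$ with $r_1=r_1(N,p)$.
\end{proof}

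\begin{proof}[Proof of Theorem~\ref{thmB}]
Unless they carry an index $n$, all objects refer to $q_2=p^*$. Since $\theta\to0$ as $q_1\uparrow p+\frac{p^2}N$, we can choose $q_1^*\in[p+\frac{p^2}{2N},p+\frac{p^2}N)$, depending only on $N$ and $p$, such that $\theta\leq r_1$ for $q_1>q_1^*$. For $r_0\leq r\leq\theta$ let $\omega(r)$ be the maximum point given by Lemma~\ref{unique}. By uniqueness it is continuous in $r$, and $R(\omega(\theta))=\mu_a^*$. We prove that
\[
\limsup_{q_2\uparrow p^*}\hat\mu^{**}_{a,-}(q_2)\leq R(\omega(r_0))\leq\hat\mu^{**}_{a,-}(p^*).
\]

\emph{The first inequality.} Let $q_{2,n}\uparrow p^*$ and let $(X_n,Y_n)$ maximize $XY^{r_{0,n}}$ on $\Omega_n$. By the H\"older inequality and the compactness of $\Omega$, there are points $(X_n,\bar Y_n)\in\Omega$ with $Y_n\leq\bar Y_n^{\beta_n/p^*}$. Let $(X_\infty,Y_\infty,\bar Y_\infty)$ be a limit point of $(X_n,Y_n,\bar Y_n)$. The quotients of a fixed function are continuous in $q_2$, so
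\[
\max_\Omega XY^{r_0}\leq X_\infty Y_\infty^{r_0}\leq X_\infty\bar Y_\infty^{r_0}\leq\max_\Omega XY^{r_0}.
\]
Hence $(X_n,Y_n)\to\omega(r_0)$, and Lemma~\ref{upper} gives the first inequality.

\emph{The second inequality.} If it fails, then by \eqref{Z} there are $\mu\in(\mu_a^*,R(\omega(r_0)))$ and $z=(A,B,C)\in\M^-_\mu\cap\Pi^0_\mu$. Let $r\in(r_0,\theta)$ be the smallest number with $R(\omega(r))=\mu$. On $\Pi^0_\mu$, the energy is a negative multiple of $A$ and $Y$ is a positive multiple of $A^{1-\beta/p}$. So $\pi(z)$ minimizes $Y$ on $\pi(\Pi^0_\mu)=\Omega\cap\{R=\mu\}$, and therefore maximizes $XY^r=(\kappa/\mu)Y^{r-\theta}$ there. This set contains $\omega(r)$, whence $\pi(z)=\omega(r)$.

For $r'\in(r_0,r)$ take $z'=(A,e^\xi B,e^\eta C)\in\K$ with $\pi(z')=\omega(r')$. Since $R(z')>\mu$ and $\omega(r')$ maximizes $XY^{r'}$,
\[
\xi+\theta\eta<0\leq\xi+r'\eta.
\]
Thus $\eta<0$ and $r'|\eta|\leq\xi\leq\theta|\eta|$, so that $|z'-z|\approx|\eta|\to0$ as $r'\uparrow r$. Using $C=\theta\mu B$, we obtain
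\[
E_\mu(z'-z)=-\frac{\mu B}\alpha(\xi+r_0\eta)+o(|\eta|)\leq-\frac{\mu B}\alpha\big(r-r_0+o(1)\big)|\eta|.
\]
This contradicts Lemma~\ref{first}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmLLWW}]
By \eqref{compare}, \eqref{Z} and Theorem~\ref{thmB}, in each of (1)--(3) we have $\mu<\hat\mu^{**}_{a,\pm}$ for the relevant signs. Theorem~\ref{thmA} provides the solutions.
\end{proof}

\appendix

\section{Some useful results}\label{appA}

\begin{lemma}\label{A1}
Let $N\geq2$ and $1<p<N$.
\begin{enumerate}
\item The symmetric decreasing rearrangement preserves all $L^q$ norms and does not increase $\|\nabla u\|_p$. The best constant $S$ in $S\|u\|_{p^*}^p\leq\|\nabla u\|_p^p$, $u\in D^{1,p}(\R^N)$, is attained by $(1+|x|^{\frac p{p-1}})^{-\frac{N-p}p}$ \textup{(see \cite{Ta})}.
\item The radial subspace of $W^{1,p}(\R^N)$ embeds compactly into $L^q(\R^N)$ for $p<q<p^*$ \textup{\cite{L1}}.
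\item If $u_n$ is bounded in $L^q$, $0<q<\infty$, and $u_n\to u$ almost everywhere, then $\|u_n\|_q^q-\|u_n-u\|_q^q\to\|u\|_q^q$ \textup{\cite{BrL}}.
\end{enumerate}
\end{lemma}

The next lemma combines local boundedness \cite{GV,Se}, $C^1$ regularity \cite{To} and the strong maximum principle \cite{V}.

\begin{lemma}\label{A2}
Let $f$ be continuous with $|f(t)|\lesssim t^{p-1}+t^{p^*-1}$ for $t\geq0$. Every nonnegative weak solution $u\in W^{1,p}(\R^N)\setminus\{0\}$ of $-\Delta_pu=f(u)$ is of class $C^1$ and positive in $\R^N$.
\end{lemma}

\begin{lemma}[Serrin and Tang \cite{ST}]\label{A3}
Let $1<p<N$ and $b>0$. Let $f\in C[0,\infty)\cap C^1(b,\infty)$ satisfy $f(0)=0$, $f\leq0$ on $(0,b]$ and $f>0$ on $(b,\infty)$. If $tf'(t)/f(t)$ is nonincreasing on $(b,\infty)$, then $-\Delta_pu=f(u)$ has at most one positive radial $C^1$ solution in $\R^N$ which tends to $0$ at infinity.
\end{lemma}

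\section{The energy estimate}\label{appB}

\begin{proof}[Proof of Lemma~\ref{glue}]
Choose $\tau>0$ such that $U(x)=\tau(1+|x|^{\frac p{p-1}})^{-\frac{N-p}p}$ satisfies $\|\nabla U\|_p^p=\ell$. Then $\|U\|_{p^*}^{p^*}=(\ell/S)^{p^*/p}$, and
\[
U^{[\epsilon]}(x)\leq\tau\big(\epsilon^{-1/p}|x|\big)^{-\frac{N-p}{p-1}}.
\]
Let $\rho=k_0\epsilon^{1/p}$, with $k_0$ fixed so large that $U^{[\epsilon]}<u$ on $\partial\Ba_\rho$ for all small $\epsilon$. Define $v\in W^{1,p}(\R^N)$ by
\[
v=\max\{u,U^{[\epsilon]}\}\ \text{ in }\Ba_\rho,\qquad v=u\ \text{ outside }\Ba_\rho.
\]
At infinity, $U\approx|x|^{-\frac{N-p}{p-1}}$ and $|\nabla U|\approx|x|^{-\frac{N-1}{p-1}}$. Since $\epsilon/\rho\approx\epsilon^{\frac{p-1}p}$ and $u$ is bounded,
\begin{align}
A-\|\nabla v\|_p^p&\geq\int_{|x|>\rho}|\nabla U^{[\epsilon]}|^p\,dx\approx(\epsilon/\rho)^{\frac{N-p}{p-1}}\approx\epsilon^{\frac Np-1},\label{gA}\\
C-\|v\|_{p^*}^{p^*}&\leq\int_{\Ba_\rho}u^{p^*}dx+\int_{|x|>\rho}(U^{[\epsilon]})^{p^*}dx\lesssim\rho^N+(\epsilon/\rho)^{\frac N{p-1}}\approx\epsilon^{\frac Np}.\label{gC}
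\end{align}
Both left-hand sides tend to $0$. For \eqref{gA}, this is because $v=u$ outside $\Ba_\rho$ and $v=U^{[\epsilon]}$ on $\Ba_{k\epsilon}$ for every fixed $k$ and small $\epsilon$. For \eqref{gC}, it is because $v^{p^*}\leq u^{p^*}+(U^{[\epsilon]})^{p^*}$. By the H\"older inequality on $\Ba_\rho$, we also have $v\to u$ in $L^p\cap L^{q_1}$.

To restore the mass, put $w=v^{[t]}$ with $t=a/\|v\|_p\leq1$, and let $(A_\epsilon,B_\epsilon,C_\epsilon)=T(w)$. By \eqref{dil}, $w\in\Sa$, $T(w)\to(A,B,C)$, and \eqref{gA} and \eqref{gC} hold with $w$ in place of $v$. Since $t\to1$, there is a constant $k_1$ independent of $\epsilon$ such that
\begin{align*}
\|w\|_{q_1}^{q_1}=t^{q_1-\alpha}\|v\|_{q_1}^{q_1}&\geq\|v\|_{q_1}^{q_1}-k_1\left(\|v\|_p^p-a^p\right)\\
&\geq\|u\|_{q_1}^{q_1}+\int_{\Ba_\rho}\left(v^{q_1}-k_1v^p-u^{q_1}\right)dx.
\end{align*}
The last integrand is bounded below uniformly in $\epsilon$, because $q_1>p$ and $u$ is bounded. Hence $B-B_\epsilon\lesssim\rho^N\approx\epsilon^{N/p}$.
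\end{proof}

\end{document}
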